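\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\lra}{\longrightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\begin{document}
\title{An Eisenbud--Huneke--Ulrich theorem for syzygies of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be an $\m$-primary ideal generated in one degree in $\CC[x_0,\dots,x_n]$, presented by a matrix with entries of degree at most $a$. We prove that the regularity of $I^t$ is linear in $t$ from an exponent depending only on $n$ and $a$. When the generators embed $\PP^n$, we show that the optimal exponent is $(n+1)a^n+O(a^{n-1})$. We also prove a normality bound of this kind for every smooth projective variety.
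\end{abstract}
\maketitle

\section{Introduction}
Fix $n\ge 1$, and write $\m$ for the homogeneous maximal ideal of $S=\CC[x_0,\dots,x_n]$. Consider an $\m$-primary ideal $I$ generated by a space $V$ of forms of degree $d$, and the finite morphism $\phi\colon\PP^n\to\PP(V)$ that it defines. Let $\epsilon$ be the least $j\ge0$ such that $S_j\to H^0(\OO_Z(j))$ is surjective for every fiber $Z$ of $\phi$. Eisenbud and Harris \cite{EH} showed that
\begin{equation}\label{eq:EH}
\reg I^t=td+\epsilon\quad\text{for all }t\gg0.
\end{equation}
The case $\epsilon=0$ gives the equivalence of two conditions:
\begin{enumerate}
\item $I^t=\m^{td}$ for all $t\gg 0$.
\item $V$ is \textbf{very ample}, that is, $\phi$ is a closed embedding.
\end{enumerate}
Eisenbud and Ulrich asked how large $t$ must be in (\ref{eq:EH}), and gave an answer in terms of the regularity of the Rees algebra \cite{EU}; see also \cite{Ch15}. For very ample $V$, Mumford's theorem \cite{BM} gives a bound of size $(n+1)d^n$.

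In two situations the presentation matrix of $I$ is known to give a bound that does not involve $d$. If the matrix is linear, then $I^t=\m^{td}$ for $t\ge n$. This was conjectured by Eisenbud and Ulrich \cite[Conjecture~1.1]{EHU} and proved by Yang \cite{Y2}, following \cite{Y1}. Yang then obtained the exponent $\lceil n/p\rceil$ predicted by Eisenbud, Huneke, and Ulrich for $p$ linear steps \cite{Y3}. If instead $n=1$, $V$ is very ample, and the entries have degree at most $a$, then $t\ge 2a-1$ suffices, by Gruson, Lazarsfeld, and Peskine \cite[Proposition~1.2]{GLP}. We know of no earlier bound independent of $d$ when $n\ge2$ and $a\ge2$.

We prove such a bound for all $n$ and $a$, with the optimal leading term. Let $M_V$ be the kernel of $V\otimes\OO_{\PP^n}\to\OO_{\PP^n}(d)$. Call $I$ \textbf{virtually presented in degree $a$} if $M_V(a)$ is globally generated. This holds whenever $I$ has a presentation matrix with entries of degree at most $a$.

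\begin{theorem}\label{thm:main}
Let $a\ge1$ and $e=(n+1)^{n+1}$.
\begin{enumerate}
\item If $V$ is very ample and $I$ is virtually presented in degree $a$, then
\[I^t=\m^{td}\quad\text{for all }t\ge(n+1)(a+3e)^n.\]
\item For every $d\gg0$ there is an ideal $I$, with $V$ very ample and with a presentation matrix whose entries have degree at most $a$, such that
\[I^t\ne\m^{td}\quad\text{for all }1\le t<(n+1)a^n-1.\]
\end{enumerate}
\end{theorem}

For fixed $n$ the optimal exponent is therefore $(n+1)a^n+O(a^{n-1})$. The same expression gives the largest possible regularity of $\phi(\PP^n)$, although the degree $d^n$ of this variety is unbounded. Our second result drops very ampleness and makes (\ref{eq:EH}) effective. By Theorem~\ref{thm:main}(2), its order of growth $a^n$ cannot be improved.

\begin{theorem}\label{thm:stab}
If $I$ is virtually presented in degree $a\ge1$, then
\[\reg I^t=td+\epsilon\quad\text{for all }t\ge(n+1)\binom{(n+1)a}{n}.\]
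\end{theorem}

Our third result replaces $\PP^n$ by any smooth variety. For a basepoint-free subspace $V\subseteq H^0(X,L)$, we again write $M_V$ for the kernel of $V\otimes\OO_X\to L$.

\begin{theorem}\label{thm:smooth}
Let $X$ be a smooth complex projective variety of dimension $n\ge1$, and let $V\subseteq H^0(X,L)$ be very ample. Let $A$ be a line bundle such that $M_V\otimes A$ is globally generated, and let $\delta=c_1(A)^n$. Then $\Sym^tV\to H^0(X,L^t)$ is surjective for all
\[t\ge\max\{n,\,(n+1)^2(\delta-1)\}.\]
\end{theorem}

Taking $X=\PP^n$ and $A=\OO_{\PP^n}(1)$ recovers the Eisenbud--Ulrich conjecture. For $A=L$ the bound is weaker than Mumford's by a factor of about $n+1$; the gain comes when $A$ is smaller than $L$. We do not determine the lower order terms in Theorem~\ref{thm:main}, and we expect the examples to be extremal.

\begin{conjecture}
The conclusion of Theorem~\ref{thm:main}(1) holds for all $t\ge(n+1)a^n-1$.
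\end{conjecture}

The proofs start from a twisted form of Yang's argument \cite{Y3}, which gives $S_{b+td}=S_bV^t$ for $b\ge n(a-1)$ and $t\ge n$. To remove the factor $S_b$, we use determinants of syzygies to construct forms $c$ that multiply $S_b$ into a power of $V$. Such conductor arguments go back to Mumford \cite{BM}, and minors of matrices of syzygies appear in \cite{GLP} and \cite[Section~10]{EHU}. Combining $n+1$ conductors through a Koszul complex loses a factor of $n+1$. For Theorem~\ref{thm:main} we avoid this loss by taking the conductors to be subresultants, in the sense of Chardin \cite{Ch95}. They arise from the top exterior power of a vector bundle of bounded rank, and their syzygies can be controlled in the spirit of Lazarsfeld's work on surfaces \cite{L87}.

\section{Preliminaries}
\subsection{Notation and conventions}
We work over $\CC$, and $\PP(V)$ parametrizes one-dimensional quotients of $V$. In this section $X$ is a smooth projective variety of dimension $n\ge1$, and $V\subseteq H^0(L)$ is basepoint-free with associated morphism $\phi$. A product of spaces of sections means the span of the products of their elements. In particular, $V^t$ is the image of $\Sym^tV$ in $H^0(L^t)$.

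Suppose that $M_V\otimes A$ is globally generated, and set
\[G=H^0(M_V\otimes A)=\ker\big(H^0(A)\otimes V\lra H^0(A\otimes L)\big).\]
We view the syzygies $g\in G$ as sections of $A\boxtimes\OO(1)$ on $X\times\PP(V)$. The graph of $\phi$ is the zero scheme of $M_V\boxtimes\OO\to\OO\boxtimes\OO(1)$, so $G$ cuts it out as a scheme. Specializing at $\tau\in\PP(V)$ gives sections $g_\tau\in H^0(A)$, defined up to a common scalar. They form a subspace $G_\tau$ that cuts out the scheme $\phi^{-1}(\tau)$. For $x\in X$ we abbreviate $g_{\phi(x)}$ and $G_{\phi(x)}$ to $g_x$ and $G_x$.

\subsection{Resolutions and Koszul complexes}
Let $\cdots\to\mc C_1\to\mc C_0\to\mc C\to0$ be a finite resolution. If $H^{i+s}(\mc C_s)=0$ for all $s\ge0$, then $H^i(\mc C)=0$. If $H^s(\mc C_s)=0$ for all $s\ge1$, then $H^0(\mc C_0)\to H^0(\mc C)$ is surjective. The same holds for the hypercohomology of a resolution by complexes. We use these facts without comment. We also use that $\Sym^i\mc K$ is $i\rho$-regular when $\mc K$ is a $\rho$-regular vector bundle on $\PP^n$ \cite[Section~1.8]{PAG}.

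An exact sequence $0\to\mc K\to\mc W\to\mc G\to0$ of vector bundles, with $\mc G$ of rank $f$, gives resolutions
\begin{gather}
\cdots\lra\Sym^s\mc K\otimes\textstyle\bigwedge^{r-s}\mc W\lra\cdots\lra\bigwedge^r\mc W\lra\bigwedge^r\mc G\lra0,\label{eq:wedgeQ}\\
\cdots\lra\textstyle\bigwedge^{f+r+s}\mc W\otimes\Sym^s\mc G^\vee\otimes\det\mc G^\vee\lra\cdots\lra\bigwedge^{f+r}\mc W\otimes\det\mc G^\vee\lra\bigwedge^r\mc K\lra0.\label{eq:wedgeK}
\end{gather}
For the first, see \cite[Section~2.4]{Wey}. The second is the first applied to the dual sequence and twisted by $\det\mc K$.

\begin{lemma}\label{lem:chase}
Let $K_\bullet$ be a bounded complex of sheaves with homology sheaves $\mc H_r$, and let $\mc Z=\ker(K_1\to K_0)$. Let $T^\bullet$ be a cohomological functor. Then $T^i(\mc Z)=0$ provided that
\[T^{i+r-1}(\mc H_r)=0\ \text{ for all }r\ge1\qquad\text{and}\qquad T^{i+r-2}(K_r)=0\ \text{ for all }r\ge2.\]
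\end{lemma}
\begin{proof}
Write $\mc Z_r$ and $\mc B_r$ for the cycles and boundaries. The sequences $0\to\mc B_r\to\mc Z_r\to\mc H_r\to0$ and $0\to\mc Z_{r+1}\to K_{r+1}\to\mc B_r\to0$ give $T^{i+r-1}(\mc Z_r)=0$ by descending induction on $r$.
\end{proof}

\subsection{Schur complexes}
The next two lemmas adapt the argument of \cite{Y3} to our setting. Symmetric and exterior powers of complexes follow the Koszul sign rule. For $0\le i\le t-1$, the hook Schur complex $\mathbb S_{(t-i,1^i)}(\mc P^\bullet)$ is the kernel of the de Rham differential $\mathrm d$ on $\Sym^{t-i-1}\mc P^\bullet\otimes\bigwedge^{i+1}\mc P^\bullet$. It is a direct summand of $(\mc P^\bullet)^{\otimes t}$.

\begin{lemma}[{\cite[Lemma~2.2]{Y3}}]\label{lem:hook}
Let $0\to\mc R^\bullet\to\mc P^\bullet\to L\to0$ be an exact sequence of bounded complexes of vector bundles, with the line bundle $L$ in degree $0$. Set $\mc D_i^\bullet=\Sym^{t-i-1}\mc P^\bullet\otimes\bigwedge^i\mc R^\bullet\otimes L$. Then there are exact sequences
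\[0\lra\mathbb S_{(t-i,1^i)}(\mc R^\bullet)\lra\mathbb S_{(t-i,1^i)}(\mc P^\bullet)\overset{\iota}{\lra}\mc D_i^\bullet\lra0.\]
\end{lemma}
\begin{proof}
Let $\iota$ be contraction with the map $\mc P^\bullet\to L$. Exactness is local and does not involve the differentials of the complexes. We may thus write $\mc P^\bullet=\mc R^\bullet\oplus\OO y$, so that $\partial_y=\mathrm d\iota+\iota\mathrm d$. A closed form killed by $\iota$ is also killed by $\partial_y$, so it involves neither $y$ nor $\mathrm dy$. A form $\eta$ not involving $\mathrm dy$ equals $\iota\,\mathrm d\theta$, where $\theta$ is obtained by integrating the coefficients of $\eta$ with respect to $y$.
\end{proof}

\begin{lemma}\label{lem:twist}
Suppose that $M_V\otimes A$ is globally generated. Let $B$ be a line bundle such that $H^i(B\otimes A^{-j})=0$ whenever $j\ge0$ and $i\ge\max\{1,j\}$. Then
\[H^0(B)\,V^t=H^0(B\otimes L^t)\quad\text{for all }t\ge n.\]
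In particular, if $I$ is virtually presented in degree $a$, then $S_bV^t=S_{b+td}$ for $b\ge n(a-1)$ and $t\ge n$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:hook} to the complexes
\[\mc P^\bullet=[G\otimes A^{-1}\to V\otimes\OO_X],\qquad\mc R^\bullet=[G\otimes A^{-1}\to M_V],\]
placed in degrees $-1$ and $0$. The only cohomology sheaf of $\mc R^\bullet$ is a vector bundle in degree $-1$, so $(\mc R^\bullet)^{\otimes t}$ has cohomology only in degree $-t$. Since $t\ge n$, we get
\begin{equation}\label{eq:Rvan}
\HH^k\big(\mathbb S_{(t-i,1^i)}(\mc R^\bullet)\otimes B\big)=0\quad\text{for all }k\ge1.
\end{equation}
The term of $\mathbb S_{(t-i,1^i)}(\mc P^\bullet)$ in degree $-j$ is a sum of copies of $A^{-j}$. The hypothesis on $B$ therefore gives (\ref{eq:Rvan}) with $\mc P^\bullet$ in place of $\mc R^\bullet$. Hence $\HH^k(\mc D_i^\bullet\otimes B)=0$ for all $k\ge1$.

Now consider the maps
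\[\Sym^tV\otimes H^0(B)\lra\HH^0(\Sym^t\mc P^\bullet\otimes B)\lra\HH^0(\mc D_0^\bullet\otimes B)\lra H^0(L^t\otimes B),\]
whose composition is $t$ times the multiplication map. The first is surjective because $H^j(B\otimes A^{-j})=0$ for $j\ge1$. The second is surjective by (\ref{eq:Rvan}) with $i=0$. The third is surjective because the Koszul complex $0\to\mc D_{t-1}^\bullet\to\cdots\to\mc D_0^\bullet\to L^t\to0$ is exact and $\HH^i(\mc D_i^\bullet\otimes B)=0$ for $i\ge1$.

On $\PP^n$, with $A=\OO(a)$ and $B=\OO(b)$, the hypothesis holds as soon as $b-na\ge-n$.
\end{proof}

\section{Proof of the asymptotically sharp bound}
Assume that $V\subseteq S_d$ is very ample and that $M_V(a)$ is globally generated. The Koszul relations generate $M_V(d)$, so we may assume $a\le d$. Set
\[e=(n+1)^{n+1},\qquad\alpha=a+e,\qquad b=(n+1)(\alpha-1)-e,\qquad h=\binom{n+e}{n}.\]
Note that $b\ge(n+1)a-n$. Let $G=H^0(M_V(a))$, and let $G'=S_eG\subseteq S_\alpha\otimes V$.

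The reason for raising the degree from $a$ to $\alpha$ is the next lemma. Its local part is an effective version of a jet argument familiar from singularity theory \cite{Tou}.

\begin{lemma}\label{lem:general}
Let $g_0,\dots,g_n\in G'$ be general. Then for every $x\in\PP^n$, the scheme $Y_x\subseteq\PP^n$ cut out by $(g_0)_x,\dots,(g_n)_x$ contains $x$ and is finite of length at most $e$.
\end{lemma}
\begin{proof}
The space $G_x$ cuts out the reduced point $x$, so $x\in Y_x$. Let $z_0,\dots,z_n$ be distinct points different from $x$. Some member of $G_x$ vanishes at none of them, so they impose independent conditions on $G'_x=S_eG_x$. Requiring that all of them lie in $Y_x$ is thus a condition of codimension $(n+1)^2$ on $(g_0,\dots,g_n)$. The tuple $(x,z_0,\dots,z_n)$ moves in dimension $(n+1)^2-1$. Hence, for general $g_i$, every $Y_x$ has at most $n+1$ points.

It remains to bound the length of $Y_x$ at a point $z$ by $r=(n+1)^n$. Let $(O,\n)$ be the local ring at $z$, with coordinates $y_1,\dots,y_n$. Let $\Sigma\subseteq(\n/\n^{r+1})^{n+1}$ be the closed cone of tuples generating an ideal of colength greater than $r$ in $O/\n^{r+1}$. If a tuple in $\n^{\oplus(n+1)}$ reduces to a point outside $\Sigma$, then the ideal $J$ that it generates satisfies $J+\n^k=J+\n^{k+1}$ for some $k\le r$. By Nakayama's lemma, $J$ then has colength at most $r$ in $O$.

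Consider the $(n+1)$-dimensional linear space of tuples
\[(p(y_1),\dots,p(y_n),0),\qquad p\in\CC[y],\quad p(0)=0,\quad\deg p\le n+1.\]
Each nonzero member generates an ideal $(y_1^k,\dots,y_n^k)$ with $k\le n+1$, so this space meets $\Sigma$ only at the origin. Therefore $\Sigma$ has codimension at least $n+1$.

Since $e\ge r$, the image of $G'_x$ in $O/\n^{r+1}$ is $\n/\n^{r+1}$ if $z=x$, and is everything if $z\ne x$. So length greater than $r$ at $z$ is a condition of codimension at least $n+1$ in the first case, and at least $2n+2$ in the second. The pair $(x,z)$ moves in dimension $n$ and $2n$, respectively. Hence general $g_i$ avoid both conditions.
\end{proof}

Fix $g_0,\dots,g_n$ as in Lemma~\ref{lem:general}. The degree $b$ strand of their Koszul complex is a complex $\mc F_\bullet$ on $\PP(V)$ with terms
\[\mc F_i=\textstyle\bigwedge^i\CC^{n+1}\otimes S_{b-i\alpha}\otimes\OO_{\PP(V)}(-i).\]

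\begin{lemma}\label{lem:bundle}
On an open set $\Omega\supseteq\phi(\PP^n)$, the complex $\mc F_\bullet$ resolves a vector bundle $\mc E$ of rank $h$. Moreover, $\det\mc E\cong\OO_\Omega(\kappa)$ with $0\le\kappa\le(n+1)\alpha^n$.
\end{lemma}
\begin{proof}
For the first claim we check that the fiber of $\mc F_\bullet$ at each point $\phi(x)$ has no homology in positive degrees. The ideal $J=((g_0)_x,\dots,(g_n)_x)$ has height $n$. So its Koszul homology vanishes in degrees at least $2$, and
\[H_1\cong\Ext^n_S(S/J,S)(-(n+1)\alpha).\]
Since $b-(n+1)\alpha=-(n+1)-e$, local duality identifies the dual of $(H_1)_b$ with $H^1_\m(S/J)_e$. This is the cokernel of $S_e\to H^0(\OO_{Y_x}(e))$, which vanishes because $Y_x$ has length at most $e$.

The rank of $\mc E$ is the coefficient of $q^b$ in $(1+q+\dots+q^{\alpha-1})^{n+1}$. By symmetry it equals the coefficient of $q^e$, which is $h$ since $e<\alpha$. Finally,
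\[\kappa=\sum_{i\ge1}(-1)^{i-1}\,i\binom{n+1}{i}\dim S_{b-i\alpha}=(n+1)\sum_{i\ge0}(-1)^i\binom ni\dim S_{b-\alpha-i\alpha}.\]
The last sum is a value of the Hilbert function of a complete intersection of $n$ forms of degree $\alpha$, so it lies between $0$ and $\alpha^n$.
\end{proof}

Let $\mc M$ be the kernel of the evaluation map $S_b\otimes\OO_{\PP^n}\to\OO_{\PP^n}(b)$, and set $W=S_{b-a}\otimes G$. Multiplication maps $W$ to $S_b\otimes V$. Since $G$ consists of syzygies, this gives a map $W\otimes\OO_{\PP^n}\to\mc M(d)$. We study it through Koszul homology along a smooth center, as is done in \cite{EHL}.

\begin{lemma}\label{lem:relations}
The map $W\otimes\OO_{\PP^n}\to\mc M(d)$ is surjective, and its kernel $\mc K_0$ is $5nd$-regular.
\end{lemma}
\begin{proof}
As $\phi$ is an embedding, $G$ cuts out the diagonal $\Delta\subseteq\PP^n\times\PP^n$. Let $K_\bullet$ be the Koszul complex, with $K_r=\bigwedge^rG\otimes\OO(-ra,-rd)$. Since $\Delta$ is smooth, the homology sheaves are the bundles $\mc H_r=\bigwedge^r\mc X$ on $\Delta\cong\PP^n$, where
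\[0\lra\mc X\lra G\otimes\OO_{\PP^n}(-a-d)\lra\Omega^1_{\PP^n}\lra0.\]
Let $\mc Z=\ker(K_1\to K_0)$, and let $\pi$ be the second projection. The map in the statement is $\pi_*K_1(b,d)\to\pi_*\mc I_\Delta(b,d)$.

We apply Lemma~\ref{lem:chase} to $R^i\pi_*(-\otimes\OO(b,d))$, for $i\ge1$. The sheaves $\mc H_r$ have no higher direct images. For $r\ge2$, the sheaf $R^{i+r-2}\pi_*K_r(b,d)$ could be nonzero only if $i+r-2=n$. In that case $r\le n+1$, so $b-ra\ge-n$ and it vanishes. Thus $R^i\pi_*\mc Z(b,d)=0$ for all $i\ge1$. This proves surjectivity, and shows that
\[H^i(\mc K_0(k))=H^i(\mc Z(b,d+k))\quad\text{for all }i,k.\]
It now suffices to prove that these groups vanish for $i\ge1$ and $k\ge4nd$. We use Lemma~\ref{lem:chase} again.

First consider $H^{i+r-2}$ of $\OO(b-ra,k-(r-1)d)$, for $r\ge2$. We may assume $i+r-2\le2n$, and then the second twist is nonnegative. By the K\"unneth formula only $i+r-2=n$ can contribute, and again $b-ra\ge-n$ gives vanishing.

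Next consider $H^{i+r-1}$ of $\bigwedge^r\mc X(b+d+k)$, for $r\ge1$. By (\ref{eq:wedgeK}), this bundle has a resolution whose $s$-th term is a sum of copies of
\[(\Sym^sT_{\PP^n})\big(b+d+k+n+1-(n+r+s)(a+d)\big).\]
We need $H^{i+r-1+s}$ of this term to vanish, so we may assume $r+s\le n$. The twist is then nonnegative, because $a\le d$ and $k\ge4nd$. Since $T_{\PP^n}$ is $0$-regular, the vanishing follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
The $g_i$ are syzygies, so the evaluation map $S_b\otimes\OO_{\PP^n}\to\OO_{\PP^n}(b)$ factors through $\phi^*\mc E$. We obtain an exact sequence of vector bundles
\begin{equation}\label{eq:Q}
0\lra\mc Q\lra\phi^*\mc E\lra\OO_{\PP^n}(b)\lra0.
\end{equation}
Here $\mc Q=\mc M/\mc N$ has rank $h-1$, and $\mc N$ is the image of $\phi^*\mc F_1\to\phi^*\mc F_0$. By Lemma~\ref{lem:relations}, the map $W\otimes\OO_{\PP^n}\to\mc Q(d)$ is surjective. Taking top exterior powers, each $w\in\bigwedge^{h-1}W$ gives a form
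\[c_w\in H^0(\det(\mc Q(d)))=S_D,\qquad D=(\kappa+h-1)d-b.\]

We first claim that
\begin{equation}\label{eq:conductor}
c_w\,S_b\subseteq V^{\kappa+h-1}.
\end{equation}
On $\Omega$, the elements of $W$ give sections of $\mc E(1)$, and each $u\in S_b$ gives a section of $\mc E$. So $w\wedge u$ is a section of $\OO_\Omega(\kappa+h-1)$. The complement of $\Omega$ is disjoint from $\phi(\PP^n)$, hence contains no hypersurface. It follows that $w\wedge u$ extends to an element of $\Sym^{\kappa+h-1}V$. By (\ref{eq:Q}), its pullback to $\PP^n$ is $c_wu$. This proves (\ref{eq:conductor}).

Next we claim that
\begin{equation}\label{eq:generate}
\sum_w c_w\,S_k=S_{D+k}\quad\text{for all }k\ge5n^2d.
\end{equation}
The kernel $\mc K$ of $W\otimes\OO_{\PP^n}\to\mc Q(d)$ fits into an exact sequence
\[0\lra\mc K_0\lra\mc K\lra\mc N(d)\lra0.\]
By Lemma~\ref{lem:bundle}, $\mc N(d)$ has a resolution of length at most $n$ whose $i$-th term is a sum of copies of $\OO_{\PP^n}(-id)$. So $\mc N(d)$ is $nd$-regular, and Lemma~\ref{lem:relations} shows that $\mc K$ is $5nd$-regular. Therefore $H^s((\Sym^s\mc K)(k))=0$ for $1\le s\le n$ and $k\ge5n^2d$. The resolution (\ref{eq:wedgeQ}) of $\bigwedge^{h-1}(\mc Q(d))$ now gives (\ref{eq:generate}).

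Let $s\ge5n^2$. Combining (\ref{eq:generate}), Lemma~\ref{lem:twist}, and (\ref{eq:conductor}), we get
\[S_{(\kappa+h-1+s)d}=\sum_wc_w\,S_{b+sd}=\sum_wc_w\,S_b\,V^s\subseteq V^{\kappa+h-1+s}.\]
Thus $I^t=\m^{td}$ for all $t\ge\kappa+h-1+5n^2$. Since $h\le(2e)^n$ and $5n^2\le n(2e)^n$, we have
\[\kappa+h-1+5n^2\le(n+1)\big((a+e)^n+(2e)^n\big)\le(n+1)(a+3e)^n.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Let $C$ be the cokernel of a general map $\psi\colon S(-a)^{n+1}\to S^2$, with rows $(p_i)$ and $(q_i)$. Then $\PP(\widetilde C)\subseteq\PP^n\times\PP^1$ is defined by the equations $\lambda p_i+\mu q_i=0$.

The resultant of $n+1$ forms of degree $a$ is irreducible of degree $(n+1)a^n$, and the incidence variety maps birationally onto its zero locus \cite[Chapter~13]{GKZ}. The general pencil $\lambda p+\mu q$ meets this hypersurface transversally at general points. So $\PP(\widetilde C)$ consists of $(n+1)a^n$ reduced points with distinct images in $\PP^1$. The entries of $\psi$ have no common zero, so $\widetilde C$ is locally cyclic. Hence $\PP(\widetilde C)$ maps isomorphically onto a subscheme $Z\subseteq\PP^n$, and $\widetilde C$ is a line bundle on $Z$. The Buchsbaum--Rim complex is a resolution of $C$ of length $n$. Thus $C$ has positive depth and embeds in $\bigoplus_kH^0(\widetilde C(k))$.

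Let $d>\reg I_Z$, and fix an isomorphism $\widetilde C\cong\OO_Z(d)$. Choose $f,f'\in S_d$ whose restrictions to $Z$ are the two generators of $C$. Let $V=\langle f,f'\rangle+(I_Z)_d$, and let $I$ be the ideal generated by $V$. There is an exact sequence
\[0\lra(I_Z)_{\ge d}\lra I\lra C(-d)\lra0.\]
The first term has a linear resolution, so the syzygies of $I$ are generated in degrees at most $d+a$.

To see that $V$ is very ample, let $\xi\subseteq\PP^n$ be a subscheme of length two. Since $\mc I_Z(d-1)$ is globally generated, $(I_Z)_d$ surjects onto the kernel of $H^0(\OO_\xi(d))\to H^0(\OO_{\xi\cap Z}(d))$. Since $f,f'$ embed $Z$ in $\PP^1$, they span $H^0(\OO_{\xi\cap Z}(d))$. So $V$ surjects onto $H^0(\OO_\xi(d))$.

Finally, the restriction of $V^t$ to $Z$ has dimension at most $t+1$, while that of $S_{td}$ has dimension $(n+1)a^n$. Hence $I^t\ne\m^{td}$ when $t+1<(n+1)a^n$.
\end{proof}

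\section{Proof of the uniform bounds}
\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Recall that $\reg I^t$ is the least $k$ with $\m^k\subseteq I^t$. Suppose that it equals $td+j$, so that $j\ge0$ and $S_jV^t=S_{td+j}$. The same equality then holds for every larger $t$, since $I\supseteq\m^{td+j}$. On a fiber $Z$, the space $V^t$ restricts to the span of one nowhere vanishing section. Taking $t\gg0$ shows that $S_j\to H^0(\OO_Z(j))$ is surjective, so $j\ge\epsilon$. It remains to prove that $S_\epsilon V^t=S_{td+\epsilon}$ in the stated range.

Set $b=(n+1)a-n$ and $\beta=\dim S_b=\binom{(n+1)a}{n}$. Let $G=H^0(M_V(a))$. Fix $\tau\in\phi(\PP^n)$, and let $Z=\phi^{-1}(\tau)$. The Koszul complex of $G_\tau$ on $\PP^n$ has homology supported on the finite scheme $Z$, and $b-ra\ge-n$ for $r\le n+1$. Lemma~\ref{lem:chase}, with $i=1$ and $i=2$, gives
\[S_{b-a}G_\tau=H^0(\mc I_Z(b))\qquad\text{and}\qquad H^1(\mc I_Z(b))=0.\]
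As this holds for every fiber, $\epsilon\le b$. If $\ell$ is a linear form vanishing nowhere on $Z$, then
\[S_b=S_{b-a}G_\tau+\ell^{b-\epsilon}S_\epsilon.\]

Form the matrix over $\Sym V$ with $\beta$ rows whose columns are bases of $S_{b-a}G\subseteq S_b\otimes V$ and of $\ell^{b-\epsilon}S_\epsilon\subseteq S_b$. It has rank $\beta$ at $\tau$. So some maximal minor $c$, of degree $k\le\beta$, is nonzero at $\tau$. We apply Cramer's rule and then the multiplication map $S_b\otimes\Sym V\to S$, which kills the columns coming from $G$. This gives
\[c\,S_b\subseteq\ell^{b-\epsilon}S_\epsilon V^k.\]
After multiplying $c$ by a power of a member of $V$ that is nonzero at $\tau$, we may assume $k=\beta$. For $s\ge n$, Lemma~\ref{lem:twist} gives $\ell^{b-\epsilon}S_{\epsilon+sd}\subseteq S_bV^s$. Multiplying by $c$ and cancelling $\ell^{b-\epsilon}$, we obtain
\begin{equation}\label{eq:cond2}
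c\,S_{\epsilon+sd}\subseteq S_\epsilon V^{\beta+s}\quad\text{for all }s\ge n.
\end{equation}

The forms $c\in S_{\beta d}$ satisfying (\ref{eq:cond2}) make up a vector space. Since $\tau$ was arbitrary, this space is basepoint-free, so it contains a regular sequence $c_0,\dots,c_n$. The ideal $(c_0,\dots,c_n)$ contains all forms of degree at least $(n+1)\beta d$. For $t\ge(n+1)\beta$ we have $t-\beta\ge n$, and hence
\[S_{td+\epsilon}=\sum_ic_i\,S_{\epsilon+(t-\beta)d}\subseteq S_\epsilon V^t.\qedhere\]
\end{proof}

We now return to a smooth variety $X$, with the hypotheses of Theorem~\ref{thm:smooth}. Each $G_x$ generates $\mc I_x\otimes A$, so $A$ is very ample. Set
\[B=\omega_X\otimes A^{n+1},\qquad\kappa=(n+1)(\delta-1).\]
By Kodaira vanishing, $B$ satisfies the hypothesis of Lemma~\ref{lem:twist}. It is also $0$-regular with respect to $A$, hence globally generated.

\begin{lemma}\label{lem:adjoint}
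For every $x\in X$ there is a section $c\in H^0(L^\kappa\otimes B^{-1})$ such that $c(x)\ne0$ and $c\,H^0(B)\subseteq V^\kappa$.
\end{lemma}
\begin{proof}
Let $P=|A|^{n+1}$. Let $Y\subseteq X\times P$ be the smooth variety of pairs consisting of a point and $n+1$ divisors through it. Its image $R\subseteq P$ is the resultant hypersurface, of multidegree $(\delta,\dots,\delta)$ \cite[Chapter~3]{GKZ}. The projection $\pi\colon Y\to R$ is an isomorphism over the dense open set $R^\circ$ of tuples whose intersection is a single reduced point. By adjunction,
\[\omega_Y=(B\boxtimes\omega_P(1,\dots,1))|_Y,\qquad\omega_R=\omega_P(\delta,\dots,\delta)|_R.\]
The trace map $\pi_*\omega_Y\to\omega_R$ therefore sends each $u\in H^0(B)$ to a section of $\OO_R(\delta-1,\dots,\delta-1)$. Since $\OO_P(-1,\dots,-1)$ has no cohomology, this section lifts uniquely to a polynomial $\Delta_u$ on $P$, which depends linearly on $u$. The trace is an isomorphism over $R^\circ$. So at a point of $R^\circ$ with intersection $y$, the polynomial $\Delta_u$ vanishes if and only if $u(y)=0$.

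Choose general $g_0,\dots,g_n\in G$. The sections $(g_i)_x$ are nonzero and cut out the reduced point $x$. The same then holds with $x$ replaced by any nearby point $y$. Substitution gives elements
\[\Delta_u\big((g_0)_\tau,\dots,(g_n)_\tau\big)\in\Sym^\kappa V,\]
viewed as polynomials in $\tau$. Their restrictions to $X$ define a map $H^0(B)\otimes\OO_X\to L^\kappa$. At every $y$ near $x$, its kernel is the space of sections vanishing at $y$. The map therefore factors through the evaluation map onto $B$, followed by multiplication by a section $c$ with $c(x)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Set $N=L^\kappa\otimes B^{-1}$. By Lemma~\ref{lem:adjoint}, there are sections $c_0,\dots,c_n\in H^0(N)$ with no common zero such that $c_iH^0(B)\subseteq V^\kappa$. Let $t\ge\max\{n,(n+1)\kappa\}$. For $1\le i\le n$, the line bundle
\[L^t\otimes N^{-i-1}=\omega_X\otimes A^{n+1}\otimes B^i\otimes L^{t-(i+1)\kappa}\]
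has no higher cohomology, by Kodaira vanishing. The Koszul complex of $c_0,\dots,c_n$ then shows that
\[H^0(L^t)=\sum_ic_i\,H^0(B\otimes L^{t-\kappa}).\]
We have $t-\kappa\ge n$, whether $\kappa=0$ or $\kappa\ge1$. By Lemma~\ref{lem:twist}, the right side equals $\sum_ic_iH^0(B)V^{t-\kappa}$, which is contained in $V^t$.
\end{proof}

\end{document}
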